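\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\im}{Im}

\title{M\"obius Dimer Coordinates for Circle Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Affolter and M\"uhlhoff showed that a circle pattern with convex t-embedding has positive M\"obius face weights, and left the inverse problem open on the torus and on the disk. We show that in both cases all positive weights are realized, for all combinatorics that admit a convex pattern at all. On the torus, the doubly periodic patterns with given weights are in bijection with the interior points of the amoeba, and the patterns on all other complex affine tori are described by pairs of such points. Up to the action of $\PO(3,3)$, there are no other patterns of bounded shape with biperiodic weights, and this fails without the bound. We also show that the M\"obius and the Euclidean dimer model have the same spectral curve.
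\end{abstract}

\maketitle

\section{Introduction}

A \emph{circle pattern} places the vertices of a bipartite graph $H$ in the plane so that every face is inscribed in a circle. The circle centers form a realization $t$ of the dual graph, which is called a \emph{t-embedding} if it is embedded. There are two ways to read off a dimer model from this picture. The \emph{Euclidean weights} live on $H$ and are the edge lengths of $t$ \cite{amiquel,klrr}. The \emph{M\"obius weights} live on a second graph $G$ and are differences of points of the pattern. They were introduced by Affolter and M\"uhlhoff \cite{am}, following the case of the square grid \cite{amobius}. The resulting face weights $X$ are invariant under M\"obius transformations, and even under an action of $\PO(3,3)$. They are positive whenever $t$ is convex \cite[Theorem~2.8]{am}.

Kenyon, Lam, Ramassamy and Russkikh \cite{klrr} proved that the Euclidean weights are coordinates for circle patterns on flat tori and in quadrilaterals. The same two problems for the M\"obius weights are posed in \cite{am}, where it is also explained why the induction of \cite{klrr} breaks down. In this article we solve both, and we go beyond flat tori and quadrilaterals. We do not assume that the graphs are minimal. Our combinatorial hypothesis, \emph{admissibility}, is a linear condition on angles that is necessary for a single convex pattern to exist.

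A M\"obius invariant theory should allow all complex projective structures on the torus. Each of these comes from a complex affine structure, so a pattern is either doubly periodic (\emph{flat}) or winds around a point like a Doyle spiral (\emph{spiral}). Let $X$ be any positive face weights with product $1$, and let $\cA^\circ$ be the interior of the amoeba of the dimer model on $G$. Our main result, Theorem~\ref{thm:torus}, gives a surjection
\begin{align*}
 \{\text{convex patterns on tori with M\"obius face weights } X\}/\text{similarities}
 \ \longrightarrow\ \cA^\circ\times\cA^\circ .
\end{align*}
The flat patterns are mapped bijectively to the diagonal. The whole map is a bijection unless the spectral curve has real nodes, and in that case we determine the fibers. The $\PO(3,3)$ classes of patterns always correspond exactly to unordered pairs of points. On the way we find that the M\"obius and the Euclidean weights have the same spectral curve, see Theorem~\ref{thm:curve}.

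It is observed in \cite{am} that Doyle spirals have biperiodic M\"obius face weights. In Section~\ref{sec:plane} we prove a converse for general combinatorics: every convex pattern of bounded shape with biperiodic face weights is a $\PO(3,3)$ image of a pattern on a torus. An example in Section~\ref{sec:examples} shows that the bound cannot be dropped.

In Section~\ref{sec:disk} we return to the disk. By placing the disk inside a torus, we show that for any number of boundary vertices \emph{all} positive face weights come from convex t-embeddings. For four boundary vertices the realization is unique up to $\PO(3,3)$, and the boundary points and circles can be prescribed.

The closest earlier work, besides \cite{am,klrr}, is that of Galashin. The passage between $G$ and $H$ is known in the theory of the amplituhedron as \emph{T-duality}. Galashin proved the existence of t-embeddings of the disk with given Euclidean weights \cite{gal1}, and extended T-duality to weighted graphs in the disk \cite{gal2}. The local formulas of Section~\ref{sec:lifts} should be regarded as a version of this duality, with our lifts playing the role of momentum twistors. We expect that the existence statement in the disk can also be derived from his work, although our proof is different. Those papers concern the disk, and to our knowledge the results on the torus and in the plane are new. We do not treat the question on punctured surfaces in \cite[Section~6.3]{am}.

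\section{Circle patterns and their lifts}\label{sec:lifts}

\subsection{Bicolored triangulations}

Let $T$ be a triangulation of an oriented disk or torus, with triangles colored blue and red. Loops and multiple edges are allowed. When we speak of \emph{the plane}, we mean the universal cover of such a torus. We write $W$ for the set of vertices, which are called white, and $B,R$ for the sets of blue and red triangles. The bipartite graph $G$ joins each $b\in B$ to its three corners, and $H$ does the same for $R$.

As in \cite{am}, we assume throughout that the dual graph of $T$ has no monochromatic cycle, which is necessary for convexity \cite[Section~2.2]{am}, and in the disk that $H$ is connected. Hence the triangles of one color glue to triangulated polygons, which we call \emph{regions}. An edge that lies in no blue triangle counts as a blue region with two sides, and likewise for red. The faces of $H$ are the blue regions and the faces of $G$ are the red regions. A face is \emph{interior} if it contains no boundary edge of $T$. Since $H$ is connected, a face of $H$ contains at most one boundary edge.

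The dual complex $H^*$ has a vertex for each face of $H$ and a polygonal \emph{cell} for each vertex of $H$. Red cells are triangles. The white cell of $w$ has one side for each edge of $H$ at $w$, and one additional side on the boundary if $w$ is a boundary vertex. White cells may be \emph{digons}.

\begin{definition}
An \emph{angle structure} assigns the angle $0$ to the corners of digons and angles in $]0,\pi[$ to the corners of all other cells, such that
\begin{enumerate}
\item the angles of a cell with $d$ sides sum to $(d-2)\pi$,
\item at each interior vertex of $H^*$, the red angles and the white angles both sum to $\pi$,
\item at each boundary vertex of $H^*$, both sums lie in $]0,\pi[$.
\end{enumerate}
We call $T$ \emph{admissible} if it has an angle structure.
\end{definition}

Condition (3) is the boundary condition of \cite{gal1}.

\subsection{Convex circle patterns}

\begin{definition}
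On the disk or the plane, a \emph{convex t-immersion} is a map $t:F(H)\to\C$ that sends all cells except digons to strictly convex, positively oriented polygons whose angles form an angle structure. With the digons collapsed, $t$ is locally injective, and it is a \emph{convex t-embedding} if it is injective. A \emph{convex pattern} is a convex t-immersion $t$ together with a map $p:V(H)\to\C$, such that for every edge $(r,w)$ the points $p(r),p(w)$ are mirror images in the line through the image of the dual edge.
\end{definition}

The points of a face $f$ then lie on a circle with center $t(f)$. We allow this circle to have radius zero.

Given non-zero numbers $K(e)$ on the edges of a bipartite graph, the \emph{face weight} of an interior face with counterclockwise boundary $w_1,b_1,\dots,w_m,b_m$ is
\begin{align}\label{eq:X}
 X(f)=(-1)^{m+1}\prod_{j=1}^m\frac{K(b_j,w_j)}{K(b_j,w_{j+1})}.
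\end{align}
The \emph{M\"obius face weights} of \cite{am} are obtained on $G$ from $K(b,w_i)=p(w_{i+1})-p(w_{i-1})$, where $w_1,w_2,w_3$ are the neighbors of $b$ in counterclockwise order. They depend only on $t$, see \cite[Remark~2.9]{am} or Lemma~\ref{lem:lift}. If some radius vanishes, we define them using another pattern with the same centers.

\subsection{Positive functions}

Let $\Gamma$ be a bipartite graph on one of our surfaces, with vertex classes $U$ and $P$. An \emph{operator} is a map $K:E(\Gamma)\to\R^\times$, and it is \emph{Kasteleyn} if its face weights are positive. Its kernel consists of the functions $F:U\to\C$ with $\sum_{e=(v,u)}K(e)F(u)=0$ for all $v\in P$. For such $F$ the terms of this sum, in counterclockwise order, are the sides of a closed polygon $\Pi_v(F)$. If a corner $c$ at $v$ lies between the edge $e=(v,u)$ and its counterclockwise successor $e'=(v,u')$, we put
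\begin{align}\label{eq:z}
 z(c)=-\frac{K(e)F(u)}{K(e')F(u')},\qquad\text{so that}\qquad \prod_{c\in f}z(c)=-\frac1{X(f)}
\end{align}
for every interior face $f$ on which $F$ has no zero. For a positively oriented convex polygon, $\arg z(c)$ is the interior angle.

\begin{definition}
A function $F\in\ker K$ is \emph{positive} if it has no zeros, every $\Pi_v(F)$ with $\deg v\ge3$ is strictly convex and positively oriented, and the angles in every interior face sum to $\pi$. A function is \emph{essentially real} if it is a complex multiple of a real function.
\end{definition}

If a positive $F$ exists, then $K$ is Kasteleyn by \eqref{eq:z}. Moreover, $AF$ is positive for all $A\in\GL_2^+(\R)$, acting on $\C=\R^2$, because the angle sums are odd multiples of $\pi$ that depend continuously on $A$.

Let $\phi:W\to\C^\times$. For an oriented edge $(w,w')$ of $T$ with $\phi(w)/\phi(w')\notin\R$, let $\theta(w,w')\in\,]0,\pi[$ be the argument of this ratio modulo $\pi$. We call $\phi$ \emph{adapted} if $\theta$ is defined on all edges, and sums to $\pi$ counterclockwise around each blue triangle and clockwise around each red triangle.

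\begin{lemma}\label{lem:adapted}
On the plane, the following are equivalent:
\begin{enumerate}
\item $\phi$ is adapted,
\item $\phi$ is positive for some operator on $G$, with $P=B$,
\item $\bar\phi$ is positive for some operator on $H$, with $P=R$.
\end{enumerate}
On the disk, (1) implies (2), and (3) implies (1) if the angle sums in the boundary faces are less than $\pi$.
\end{lemma}
\begin{proof}
Three pairwise independent vectors in $\R^2$ satisfy a linear relation that is unique up to scale. The resulting triangle $\Pi_b(\phi)$ is positively oriented if and only if the counterclockwise sum of $\theta$ around $b$ is $\pi$, and then these three values are its angles. The same holds for $\Pi_r(\bar\phi)$ with the clockwise sum. Hence (2) says that the counterclockwise sum is $\pi$ for blue triangles and the clockwise sum is $\pi$ for red \emph{regions}, while (3) says the same for blue regions and red triangles.

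If all triangles of a region have sum $\pi$, then so does the region, since $\theta(w,w')+\theta(w',w)=\pi$. Conversely, if a region has sum $\pi$, then $\theta$ is defined on each diagonal and equals the sum over the sides that the diagonal cuts off. Thus each triangle has sum $\pi$. Finally, if the angles in a boundary face of $H$ sum to $\sigma<\pi$, then $\theta=\pi-\sigma$ on its boundary edge, so this region has sum $\pi$ as well.
\end{proof}

Write $[x,y]=\im(\bar xy)$. For adapted $\phi$, operators as in (2) and (3) are given by
\begin{align}\label{eq:Kphi}
 (v,w_i)\mapsto\frac{[\phi(w_{i+1}),\phi(w_{i-1})]}{|\phi(w_1)\phi(w_2)\phi(w_3)|^{2/3}},
\end{align}
where $v$ is a triangle with corners $w_1,w_2,w_3$. We denote them by $K_\phi$ on $G$ and by $K'$ on $H$. The transpose $K'^\top$ has the same entries, with $U=R$ and $P=W$.

\subsection{Lifts}

Let $\phi$ be adapted and $\psi\in\ker K_\phi$. For each edge of $T$ there is a unique real linear map
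\begin{align}\label{eq:L}
 L:\C\to\C,\quad L(x)=tx+s\bar x,\qquad\text{with } L(\phi(w))=\psi(w)\text{ at both endpoints.}
\end{align}
The three edges of a blue triangle give the same map, so $L,t,s$ are functions on $F(H)$. Let $\Delta$ denote the increment along the edge dual to $(r,w)$, oriented counterclockwise around the red cell. Then $\Delta L$ annihilates $\phi(w)$, and the three increments around $r$ sum to zero. Hence there is a number $D\psi(r)\in\C$ such that
\begin{align}\label{eq:D}
 \Delta L=D\psi(r)K'(r,w)\,[\phi(w),\,\cdot\,],\qquad
 \Delta t=\frac{D\psi(r)K'(r,w)\bar\phi(w)}{2i},\qquad
 \Delta s=-\frac{D\psi(r)K'(r,w)\phi(w)}{2i}.
\end{align}
The map $D$ is linear and commutes with real linear maps of $\C$. Its kernel is $\spa(\phi,\bar\phi)$, which corresponds to constant $L$. In particular,
\begin{align}\label{eq:span}
 D\psi\text{ is not essentially real}\iff\text{the values of }Z=(\psi,\phi)\text{ span }\C^2\text{ over }\R.
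\end{align}
We call $Z$ a \emph{lift} of a convex pattern $(t,p)$ if $t$ is given by \eqref{eq:L} and $p=\psi/\phi$ on $W$. In this case
\begin{align}\label{eq:p}
 p(w)=t(f)+s(f)\,\bar\phi(w)/\phi(w)
\end{align}
for $w$ incident to $f$, so $|s|$ is the radius. A lift is a real vector-relation configuration in $\R^4$ in the sense of \cite{agpr}, and $s$ is the origami map of \cite{clr}.

\begin{lemma}\label{lem:lift}
Every convex pattern has a lift, and its values span $\R^4$. The function $\phi$ is determined by the similarity class of $t$, up to a complex constant and a real factor at each vertex. The M\"obius face weights are those of $K_\phi$. For every operator $K$ on $G$ with these face weights there is a lift with $\psi,\phi\in\ker K$, and on the plane it is unique up to a complex constant.
\end{lemma}
\begin{proof}
By the angle condition, the reflections in the edges at an interior vertex of $H^*$ compose to the identity. Hence there are isometries $s_v:\C\to\C$ for $v\in V(H)$ with $s_v(p(v))=0$, which preserve orientation exactly for white $v$, and which agree along common sides. They define a function $s$ on $F(H)$. Choose non-zero $\phi(w)$ and $g(r)$ with
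\begin{align*}
 s_w(x)=-\frac{\phi(w)}{\bar\phi(w)}\,(x-p(w)),\qquad s_r(x)=\frac{g(r)}{\bar g(r)}\,\overline{(x-p(r))}.
\end{align*}
Comparing the two on a common side gives $\Delta t\in i\R\,g(r)\bar\phi(w)$. So the red cells show that $\bar\phi$ is positive on $H$, and $\phi$ is adapted by Lemma~\ref{lem:adapted}. With $\psi=p\phi$, the formula for $s_w$ says that $x\mapsto t(f)x+s(f)\bar x$ maps $\phi(w)$ to $\psi(w)$ for all $w$ incident to $f$. Thus $\psi\in\ker K_\phi$, and $(\psi,\phi)$ is a lift.

If $D\psi$ were essentially real, then by \eqref{eq:D} every white cell would lie in a line, which is not the case. Equation~\eqref{eq:D} also shows that the shapes of the red cells determine the ratios of the values of $\phi$ up to real factors. The vector $(K_\phi(b,w_i)\phi(w_i))_i$ annihilates $(1,1,1)$ and $(p(w_i))_i$. If the radius is non-zero, it is therefore proportional to $(p(w_{i+1})-p(w_{i-1}))_i$, which identifies the face weights. Finally, operators with equal face weights differ by a real gauge transformation. A real rescaling of $\phi$ that stays in $\ker K$ is constant on each blue triangle, and on the plane $G$ is connected.
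\end{proof}

Since $K_\phi$ is Kasteleyn, this recovers the positivity theorem of \cite{am}. We now go in the other direction.

\begin{lemma}\label{lem:converse}
On the plane, let $\phi$ be adapted. Then $D$ maps $\ker K_\phi$ onto $\ker K'^\top$, and $(\psi,\phi)$ is the lift of a convex pattern if and only if $D\psi$ is positive. In this case $(A'\psi,A\phi)$ is also such a lift, for all $A,A'\in\GL_2^+(\R)$.
\end{lemma}
\begin{proof}
The equation $K'^\top g=0$ says that the increments \eqref{eq:D}, with $g$ in place of $D\psi$, close up around white cells. If so, they integrate to a function $L$, and $\psi(w)=L(\phi(w))$ is well defined and satisfies $K_\phi\psi=0$ and $D\psi=g$.

By \eqref{eq:D}, the images of the cells under $t$ are complex multiples of $\Pi_r(\bar\phi)$ and $\Pi_w(D\psi)$. Hence $t$ is a convex t-immersion exactly if $D\psi$ is positive. Then $s$ is an isometric function of $t$ on each cell, which preserves orientation on white cells and reverses it on red cells. The zeros of these isometries form a pattern $p$ that satisfies \eqref{eq:p}. Passing to $(A'\psi,A\phi)$ replaces $L$ by $A'LA^{-1}$ and $\Pi_w(D\psi)$ by $A'\Pi_w(D\psi)/\det A$, which proves the last claim.
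\end{proof}

We call two convex patterns \emph{equivalent} if they have lifts that differ by an element of $\GL_4(\R)$. Equivalent patterns have the same face weights.

\begin{remark}
This is the $\PO(3,3)$ symmetry of \cite[Section~4]{am}. The graph of $L$ is a plane in $\R^4$, that is, a point of the Klein quadric of signature $(3,3)$. Since $\det L=|t|^2-|s|^2$, the pair $(t,s)$ is the Lorentz lift in $\R^{2,2}$. The subgroup $\GL_2(\C)$ acts by M\"obius transformations.
\end{remark}

\section{Bloch functions}\label{sec:bloch}

In this section $\Gamma$ is a bipartite graph on the torus whose faces are disks. Operators are periodic, and functions live on the universal cover. A \emph{Bloch function} with \emph{multiplier} $\zeta\in(\C^\times)^2$ is a non-zero $F\in\ker K$ with $F(\cdot+n)=\zeta^nF$ for all $n\in\Z^2$, where $\zeta^n=\zeta_1^{n_1}\zeta_2^{n_2}$. We also speak of multipliers of other functions in this sense. Operations on multipliers are componentwise.

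We call $(\Gamma,P)$ \emph{angled} if every cycle of $\Gamma$ contains a vertex of $P$ of degree at least $3$, and if there are numbers $\alpha_0(c)$ on the corners at $P$ with the following properties: they vanish at vertices of degree $2$ and lie in $]0,\pi[$ otherwise, they sum to $(\deg v-2)\pi$ at each $v\in P$, and they sum to $\pi$ in each face.

The next lemma is our main tool. It is related to \cite[Theorem~8]{klrr}, but $G$ may have edges that lie in no perfect matching, and we need strict convexity. We therefore give a direct proof by counting angles.

\begin{lemma}\label{lem:key}
Let $(\Gamma,P)$ be angled and $K$ Kasteleyn. If a Bloch function $F$ is not essentially real, then $F$ or $\bar F$ is positive.
\end{lemma}
\begin{proof}
All counting takes place on the torus. We repeatedly use the following fact.
\begin{itemize}
\item[($*$)] If each $v\in P$ of degree at least $3$ has either all or none of its corners in a set of faces $\Psi$, then $\Psi$ is empty or contains all faces.
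\end{itemize}
Indeed, otherwise the edges between $\Psi$ and its complement would contain a cycle whose vertices in $P$ all have degree $2$.

\emph{Step 1: the count.} Let $S$ be the set of $v\in P$ such that $F$ vanishes at all neighbors of $v$, and let $Y$ be the union of $S$ and the zero set of $F$. Call a face \emph{clean} if it avoids $Y$, \emph{void} if all its vertices lie in $Y$, and \emph{mixed} otherwise.

For $v\in P\setminus S$, delete the sides of length zero from $\Pi_v(F)$. This leaves a closed polygon with $d_v\ge2$ sides and unsigned angles $\alpha\in[0,\pi]$. By Fenchel's theorem for polygons \cite{milnor}, these angles sum to at most $(d_v-2)\pi$. In the case of equality, the polygon either lies in a line, so that all angles are $0$ or $\pi$, or it is convex with positive angles. In a clean face the angles $\alpha$ sum to at least $\pi$, by \eqref{eq:z}. A mixed face has at least two sides on \emph{cut edges}, that is, on edges between $Y$ and its complement, and there are $\sum_{v\in P\setminus S}(\deg v-d_v)$ cut edges. Using $\alpha_0$ for the void faces, we obtain
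\begin{align*}
 \#\text{clean}\le\sum_{v\in P\setminus S}(d_v-2),\qquad
 \#\text{mixed}\le\sum_{v\in P\setminus S}(\deg v-d_v),\qquad
 \#\text{void}\le\sum_{v\in S}(\deg v-2).
\end{align*}
The right-hand sides add up to $\sum_{v\in P}(\deg v-2)$, which is the number of faces, as we see by summing $\alpha_0$. So equality holds everywhere. In particular, Fenchel's bound is attained at each $v\notin S$, each clean face has angle sum $\pi$, and all angles $\alpha$ outside clean faces vanish. Moreover, each mixed face has exactly two sides on cut edges, and each $v\in S$ of degree at least $3$ has all its corners in void faces. As $F\ne0$, ($*$) shows that there are no void faces. Thus all vertices of $S$ have degree $2$, and $Y$ induces a forest.

\emph{Step 2: some polygon is non-degenerate.} Consider a tree of this forest in the universal cover. Two consecutive cut edges around it lie in a mixed face, and the rest of the boundary of this face joins their outer endpoints while avoiding $Y$. So every path can be diverted around $Y$, and the complement of $Y$ is connected in the universal cover. If each $\Pi_v(F)$ were contained in a line, $F$ would therefore be essentially real. Hence the set $N$ of vertices whose polygon does not lie in a line is non-empty.

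\emph{Step 3: all polygons are non-degenerate.} At $v\in N$ all angles are positive, so $d_v=\deg v$ and all corners of $v$ lie in clean faces. Let $k$ be the number of corners at $N$ with $\alpha=\pi$, and let $\Psi$ be the set of faces that contain one of the other corners at $N$. A face in $\Psi$ contains no angle $\pi$, so its corners outside $N$ have angle $0$. Therefore
\begin{align*}
 \pi|\Psi|+\pi k=\sum_{c\text{ at }N}\alpha(c)=\sum_{c\text{ at }N}\alpha_0(c)\le\pi|\Psi|+\sum_{c\text{ at }N,\ \alpha(c)=\pi}\alpha_0(c).
\end{align*}
Since $\alpha_0<\pi$, we get $k=0$, and every corner in $\Psi$ with $\alpha_0>0$ is at $N$. By ($*$), $\Psi$ contains all faces. Thus $F$ has no zeros, and all polygons of degree at least $3$ are strictly convex.

Finally, the signed angles $\pm\alpha$ in a face sum to an odd multiple of $\pi$, while the unsigned ones sum to $\pi$. So polygons that share a face have the same orientation, and by ($*$) all of them do.
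\end{proof}

\begin{corollary}\label{cor:dim}
In the situation of Lemma~\ref{lem:key}, the Bloch functions with multiplier $\zeta$ span a space of dimension at most $1$ if $\zeta$ is not real, and at most $2$ if $\zeta$ is real. If the dimension is $2$, the positive ones form a single orbit of $\GL_2^+(\R)$.
\end{corollary}
\begin{proof}
A larger space would contain a function that has a zero and is not essentially real. A space of dimension $2$ with real basis $f_1,f_2$ consists of the real linear images of $f_1+if_2$, and one of $f_1\pm if_2$ is positive.
\end{proof}

If $|U|=|P|$, then $K$ acts on functions with multiplier $\zeta$ as a square matrix $K(\zeta)$. The \emph{spectral curve} is $\cC(K)=\{\det K(\zeta)=0\}$, and its \emph{amoeba} is its image under $\Log\zeta=(\log|\zeta_1|,\log|\zeta_2|)$. For a Kasteleyn operator, each coefficient of $\det K(\zeta)$ is, up to sign, the total weight of the perfect matchings in one homology class \cite{kos}.

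\begin{lemma}\label{lem:angled}
Let $T$ be an admissible triangulation of the torus. Then $|W|=|R|=|B|$, every edge of $H$ lies in a perfect matching, and the Newton polygon of $H$ has non-empty interior. The pairs $(H,R)$, $(H,W)$ and $(G,B)$ are angled. Every Kasteleyn operator on $G$ has a positive Bloch function with non-real multiplier.
\end{lemma}
\begin{proof}
Summing red angles gives $|F(H)|=|R|$. Euler's formula for $H$ and $T$ then gives $|W|=|R|=|B|$.

Let $\emptyset\ne R_0\subsetneq R$, and let $W_0$ be the set of white vertices with all $H$-neighbors in $R_0$. We claim that $|W_0|<|R_0|$. Let $C>0$ be the number of edges from $R_0$ to $W\setminus W_0$, which we again call cut edges. The sum of the angles at $R_0$ minus the sum of the angles at $W_0$ is $(C-2|R_0|+2|W_0|)\pi$. Each face contributes at most $\pi$ to this difference, and a face without cut edges contributes $0$. A face with exactly two sides on cut edges contributes less than $\pi$. Indeed, either it has a red corner outside $R_0$, or it has just one white corner outside $W_0$, whose angle is less than $\pi$. The other faces have at least four of the $2C$ sides of cut edges. So the difference is less than $C\pi$, which proves the claim.

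By Hall's theorem, every edge of $H$ now lies in a perfect matching. The average of all matchings is a positive fractional matching, and it can be perturbed along any cycle. Hence the Newton polygon has non-empty interior. A cycle whose white vertices have degree $2$ would contain all vertices by the claim, which contradicts $|E(H)|=3|W|$. So $(H,W)$ is angled, and clearly so is $(H,R)$.

Take any Kasteleyn operator on $H$. Its determinant is not a monomial, so it has a non-real zero. Lemmas~\ref{lem:key} and~\ref{lem:adapted} yield an adapted function $\phi$ that is a positive Bloch function of the periodic operator $K_\phi$. Its angles show that $(G,B)$ is angled. Since $\det K_\phi(\zeta)$ has a zero, it is not a non-zero monomial. By the description of the coefficients, the same is true for every Kasteleyn operator $K$ on $G$. So $\det K(\zeta)$ has a non-real zero, and Lemma~\ref{lem:key} applies.
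\end{proof}

\section{The torus}\label{sec:torus}

\begin{definition}
A convex t-immersion of the plane is \emph{equivariant} if $t(\cdot+n)=h_n\circ t$ for maps $h_n(x)=a_nx+b_n$, $n\in\Z^2$. A convex pattern is \emph{toric} if in addition $p(\cdot+n)=h_n\circ p$.
\end{definition}

The cells of an equivariant $t$ glue to a complex affine structure on the torus, in which $H^*$ is embedded. In a uniformizing coordinate $z$, the quotient $t''/t'$ is an elliptic function without poles, hence constant. This gives the classical dichotomy:
\begin{enumerate}
\item \emph{flat:} $t$ is a homeomorphism onto $\C$ and all $h_n$ are translations,
\item \emph{spiral:} after a translation $t$ is a universal covering of $\C^\times$, all $b_n$ vanish, and $|a_n|\neq1$ for some $n$.
\end{enumerate}

If $t$ is equivariant, then $T$ is admissible and the M\"obius face weights $X$ are periodic. Their product over the torus is $1$, because $|K_\phi|$ is periodic if we normalize $|\phi|=1$. Conversely, for the rest of this section let $T$ be admissible and let $X$ be positive face weights with product $1$. Since $G$ has an even number of vertices, there is a periodic operator $K$ with these face weights. We fix one and take all lifts in $\ker K$. Another choice only translates the amoeba.

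If $t$ is equivariant with weights $X$, then $\phi$ is a positive Bloch function by the uniqueness in Lemma~\ref{lem:lift}. We denote its multiplier by $\zeta$. If the pattern is toric, the same argument gives
\begin{align}\label{eq:mono}
 \psi(\cdot+n)=\zeta^n(a_n\psi+b_n\phi).
\end{align}

\subsection{Spiral patterns}

Let $\phi$ be a positive Bloch function with multiplier $\zeta$. Then $K'$ is periodic, and \eqref{eq:D} gives
\begin{align}\label{eq:shift}
 D(\psi(\cdot+n))=|\zeta^n|^2\,(D\psi)(\cdot+n).
\end{align}
If $\psi$ has multiplier $\eta$, then $t$, $s$ and $D\psi$ have multipliers $\eta/\zeta$, $\eta/\bar\zeta$ and $\eta/|\zeta|^2$.

\begin{lemma}\label{lem:spiral}
Let $\psi$ be a Bloch function with multiplier $\eta\ne\zeta$. Then $(\psi,\phi)$ is the lift of a convex pattern if and only if $\psi$ is positive. In this case the pattern is toric and spiral, and $\Log\eta\ne\Log\zeta$.
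\end{lemma}
\begin{proof}
Suppose that $(\psi,\phi)$ is a lift. The pattern is toric with $h_n(x)=(\eta/\zeta)^nx$, so it is a spiral around $0$ and $\Log\eta\ne\Log\zeta$. Extend $t$ and $s$ to the cells. For a face $f$, lift the segment from $t(f)$ towards $0$ to the plane. Along this path $s$ is a $1$-Lipschitz function of $t$, and $s\to0$ because $|s/t|$ is periodic. Hence $|s(f)|\le|t(f)|$, that is, $\det L(f)\ge0$. As the lift spans $\R^4$, Lemma~\ref{lem:key} shows that $\psi$ or $\bar\psi$ is positive. Since $L$ maps $\Pi_b(\phi)$ to $\Pi_b(\psi)$, it is $\psi$.

Conversely, let $\psi$ be positive. Then $\eta\ne\bar\zeta$, since otherwise $\zeta$ would be non-real and $\psi$ would be a multiple of $\bar\phi$ by Corollary~\ref{cor:dim}. Suppose that $D\psi$ is essentially real. After scaling $\psi$, we get $\psi-\bar\psi\in\spa(\phi,\bar\phi)$. Comparing multipliers gives $\psi=\bar\psi$, a contradiction. So $D\psi$ or $D\bar\psi$ is positive, by Lemma~\ref{lem:key} for $(H,W)$. In the second case $(\bar\psi,\phi)$ would be a lift, and $\bar\psi$ would be positive by the first part. Hence $D\psi$ is positive, and Lemma~\ref{lem:converse} applies.
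\end{proof}

In particular, positive Bloch functions with the same value of $\Log$ have the same multiplier.

\subsection{The spectral curve}

By \eqref{eq:D}, the operator $K'$ is gauge equivalent to the edge vectors of $t$. So it defines the Euclidean dimer model of \cite{amiquel,klrr}.

\begin{theorem}\label{thm:curve}
The M\"obius and the Euclidean dimer model have the same spectral curve: the map $\eta\mapsto|\zeta|^2/\eta$ is a bijection from $\cC(K)$ to $\cC(K')$. For $\eta\ne\zeta,\bar\zeta$ it preserves the dimension of the kernel.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:converse}, the sequence $0\to\spa(\phi,\bar\phi)\to\ker K\to\ker K'^\top\to0$ is exact. Let $\eta\ne\zeta,\bar\zeta$, and let $g\in\ker K'^\top$ have multiplier $\eta/|\zeta|^2$. By \eqref{eq:shift}, $D^{-1}(\C g)$ is a three-dimensional representation of $\Z^2$ with characters $\eta,\zeta,\bar\zeta$. So $g$ has exactly one preimage with multiplier $\eta$. It remains to note that $K'^\top(\gamma)$ is the transpose of $K'(1/\gamma)$, and that zero sets of Laurent polynomials in two variables that agree outside two points are equal.
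\end{proof}

A smooth analogue is the conformal invariance of the spectral curve of an immersed torus \cite{gs}.

By Lemma~\ref{lem:angled} and \cite[Theorem~5.1]{kos}, $\cC(K')$ is a Harnack curve. We use the following properties of such curves \cite{mr,kos}. The polynomial $\det K'(\zeta)$ has finitely many singular zeros, and these are the isolated points of the real locus, called \emph{real nodes}. A point lies in the interior of the amoeba if and only if it is the image of a non-real point or of a real node. We write $\cA^\circ$ for the interior of the amoeba of $K$, and we call the images of isolated real points of $\cC(K)$ \emph{nodal}.

\begin{lemma}\label{lem:amoeba}
The logarithms $\Log\eta$ of the multipliers of positive Bloch functions of $K$ are exactly the points of $\cA^\circ$. Up to complex constants, there is one such function over each non-nodal point, and its multiplier is not real. Over a nodal point the multiplier is real, and the functions form an open disk $\C^\times\backslash\GL_2^+(\R)$.
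\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:curve} with a non-real $\zeta$ from Lemma~\ref{lem:angled}. If $\eta\in\cC(K)$ is not real, then $\Log\eta\in\cA^\circ$, and $\eta$ or $\bar\eta$ is the multiplier of a positive function. If a positive function has a real multiplier $\eta$, then the kernel at $\eta$ has dimension $2$. So $\eta$ corresponds to a singular zero of $\det K'$, which is a real node.

Conversely, let $\eta$ be an isolated real point. Parametrize a branch of the curve by $\eta(\tau)$ with $\eta(0)=\eta$, so that $\eta(\tau)$ is not real for small $\tau\ne0$. For these $\tau$ the Bloch function $\psi_\tau$, normalized to be $1$ at a fixed vertex, is holomorphic in $\tau$. By Lemma~\ref{lem:key}, each $z(c)$ maps the punctured disk to the open upper or lower half-plane. Hence it extends to $\tau=0$, with a value in the same open half-plane. As $G$ is connected, $\psi_\tau$ converges to a Bloch function that is not essentially real, and this function or its conjugate is positive. The description of the fibers follows from Lemma~\ref{lem:spiral} and Corollary~\ref{cor:dim}.
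\end{proof}

\subsection{Flat patterns}

We need one observation about real functions $f\in\ker K$. For $\psi=f$ we can write $L=[y,\,\cdot\,]$ with $y:F(H)\to\C$, and then
\begin{align}\label{eq:tgraph}
 \Delta y=Df(r)K'(r,w)\phi(w),\qquad Df(r)\in\R.
\end{align}
So $y$ maps each white cell into a line, and each red cell to a point or to a scaled mirror image of $\Pi_r(\bar\phi)$. This is a T-graph in the sense of \cite{ks}. The next lemma is the counterpart of the torus theorem of \cite{klrr}.

\begin{lemma}\label{lem:flat}
For each $x\in\cA^\circ$ there is, up to similarity, exactly one flat toric pattern with face weights $X$ and $\Log\zeta=x$.
\end{lemma}
\begin{proof}
Let $\phi$ be a positive Bloch function over $x$. By \eqref{eq:D} and \eqref{eq:p}, a pair $(\psi,\phi)$ is the lift of a flat toric pattern if and only if $g=D\psi$ is positive with multiplier $1/\bar\zeta$, and $s$ has multiplier $\zeta/\bar\zeta$. Since $K'\bar\phi=0$, Corollary~\ref{cor:dim} shows that $\ker K'^\top(1/\bar\zeta)$ has dimension $1$ if $\zeta$ is not real and $2$ if it is.

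First let $\zeta$ be non-real, so that $g$ is unique up to a constant. If $\bar g$ were positive, it would define an equivariant t-immersion with $a_n=(\bar\zeta/\zeta)^n$, which is neither flat nor spiral. So $g$ is positive. It determines $\psi$ up to adding $c\phi+c'\bar\phi$, which adds $c$ to $t$ and $c'$ to $s$. As $\Delta s$ has multiplier $\zeta/\bar\zeta\ne(1,1)$, exactly one value of $c'$ gives $s$ the same multiplier.

Now let $\zeta$ be real, and choose $\psi$ such that $D\psi$ is positive with multiplier $1/\zeta$. Then $\Delta L$ is periodic, so $L(\cdot+n)=L+M_n$, and we extend $n\mapsto M_n$ linearly to $\R^2$. By Corollary~\ref{cor:dim} and Lemma~\ref{lem:converse}, the lifts over $x$ with periodic $\Delta t$ are the pairs $(A'\psi+c\phi+c'\bar\phi,A\phi)$ with $A,A'\in\GL_2^+(\R)$. Such a pair has periodic $s$ exactly if all maps $A'M_nA^{-1}$ are complex linear.

We claim that $\det M_v>0$ for $v\ne0$. Since $t$ is flat, $s$ is a $1$-Lipschitz function of $t\in\C$. This gives $\det M_v\ge0$ for integer $v$, and hence for all $v$. Let $\xi:\C\to\R$ be linear and non-zero, and apply \eqref{eq:tgraph} to $f=\xi\circ\psi$. As $Df=\xi\circ D\psi\neq0$, the image of a fundamental domain under $y$ has non-zero signed area. So the two periods of $y$ are independent, that is, $\xi\circ M_v\ne0$ for $v\neq 0$. This proves the claim.

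Consequently $M_{e_1}^{-1}M_{e_2}$ has no real eigenvalue. So there is exactly one coset $\C^\times A$ such that $AM_{e_1}^{-1}M_{e_2}A^{-1}$ is complex linear, and the remaining condition is $A'\in\C^\times AM_{e_1}^{-1}$. This determines $t$ up to similarity, and $s$ up to the corresponding factor and an additive constant. That constant is fixed by the convention below.
\end{proof}

\textbf{Convention.} In the last case of the proof, the origami map $s$ is periodic. Then \emph{every} pattern with centers $t$ is toric, and these patterns form a two-parameter family, indexed by the additive constant in $s$. In Lemma~\ref{lem:flat}, in Theorem~\ref{thm:torus} and in the introduction, we count this family as one pattern, represented by the member for which $s$ has mean zero over the faces of $H$. In all other cases an equivariant $t$ carries at most one toric pattern, because $s$ has a non-trivial multiplier.

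\subsection{Coordinates}

To a toric pattern we assign the \emph{spectral pair} $(\Log\eta,\Log\zeta)$, where $\eta^n=a_n\zeta^n$ in the notation of \eqref{eq:mono}.

\begin{theorem}\label{thm:torus}
A bicolored triangulation of the torus has a toric pattern if and only if it is admissible. In this case, the M\"obius face weights of toric patterns are exactly the positive functions $X$ on $F(G)$ with product $1$. For each such $X$ the following holds.
\begin{enumerate}
\item The spectral pair maps the similarity classes of toric patterns with weights $X$ onto $\cA^\circ\times\cA^\circ$.
\item The flat patterns are mapped bijectively to the diagonal, with the above convention over nodal points.
\item The fiber over a pair of distinct points, $j$ of which are nodal, consists of spiral patterns and is a product of $j$ open disks. For $j=0$ it is a single pattern.
\item Two such patterns are equivalent if and only if their spectral pairs agree up to order.
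\end{enumerate}
\end{theorem}
\begin{proof}
We have seen that the conditions on $T$ and $X$ are necessary, and $\cA^\circ\neq\emptyset$ by Lemmas~\ref{lem:angled} and~\ref{lem:amoeba}. By \eqref{eq:mono} and Lemma~\ref{lem:spiral}, similarity classes of spiral patterns correspond to pairs of positive Bloch functions, each up to a constant, with different values of $\Log$. Together with Lemmas~\ref{lem:amoeba} and~\ref{lem:flat}, this proves (1)--(3).

Two patterns are equivalent exactly if they have the same space $\spa(\psi,\bar\psi,\phi,\bar\phi)\subset\ker K$. Translations act on this space with characters $\eta,\bar\eta,\zeta,\bar\zeta$, so it determines the unordered spectral pair. Conversely, for a spiral pattern the space is spanned by all Bloch functions with these multipliers, and for flat patterns we use (2).
\end{proof}

\begin{remark}
Exchanging the two points of the spectral pair exchanges $\psi$ and $\phi$, which is the inversion $p\mapsto1/p$. Thus the inversion of a convex spiral pattern is again convex, although inversions do not preserve circle centers.
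\end{remark}

\section{Rigidity in the plane}\label{sec:plane}

A convex pattern on the plane has \emph{bounded shape} if its cells other than digons lie, up to similarity, in a compact set of strictly convex polygons. Toric patterns have this property. Our strategy is to compare a pattern with its translates by a Liouville theorem, as is done for hexagonal circle packings in \cite{hz}.

\begin{lemma}\label{lem:liouville}
Let $K$ be a periodic operator on a torus graph $\Gamma$ whose faces are disks and whose vertices in $P$ have degree $3$. Let $\phi\in\ker K$ be positive on the universal cover, with all angles at least $\delta>0$. Then $A\phi$ is a Bloch function for some $A\in\GL_2^+(\R)$.
\end{lemma}
\begin{proof}
Every face has at least two corners at $P$. Triangulating the faces in red, we may therefore assume that $\Gamma=G$. There is no cycle of $m$ blue triangles, as the $m$ faces between them would use up their total angle $m\pi$; for a non-contractible cycle we use the angles averaged over translates. By the proof of Lemma~\ref{lem:adapted}, all values of $\theta$ lie in $[\delta,\pi-\delta]$.

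Fix $n\in\Z^2$. The ratios $|\phi(w)/\phi(w')|$ on blue triangles are bounded and $G$ is connected, so $|\phi(\cdot+n)/\phi|$ is bounded. Let $f$ be the real or imaginary part of $\phi(\cdot+n)$. Then the function $y$ of \eqref{eq:tgraph} is bounded. For finitely supported $u:V(H)\to\R$, the signed areas of the images of the cells under $y$ satisfy
\begin{align*}
 \sum_{v\in V(H)}u(v)^2\area(v)=\frac12\sum_{(r,w)}\big(u(r)^2-u(w)^2\big)\,[y,\Delta y],
\end{align*}
where $y$ is evaluated at either end of the dual edge. White cells have area zero. Red cells have areas of one sign, with $|\area(r)|\ge c\,|\Delta y|^2$ for each side and some $c=c(\delta)>0$. Writing $\nabla u=u(r)-u(w)$, we get
\begin{align*}
 \sum u(r)^2|\Delta y|^2\le C\sum\big(|u(r)|\,|\Delta y|\,|\nabla u|+|\nabla u|^2\big),
 \qquad\text{hence}\qquad
 \sum u(r)^2|\Delta y|^2\le C'\sum|\nabla u|^2
\end{align*}
by the Cauchy--Schwarz inequality. A biperiodic graph is recurrent, so the last sum can be made arbitrarily small with $u=1$ on any given finite set. Thus $y$ is constant.

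We have shown that $\phi(\cdot+n)=A_n\phi$ for real linear maps $A_n$. They form a group, and $A_n$ maps $\Pi_b(\phi)$ to $\Pi_{b+n}(\phi)$. So $\det A_n>0$, and the maps $A_n/\sqrt{\det A_n}$ form a bounded subgroup of $\mathrm{SL}_2(\R)$. Some $A\in\GL_2^+(\R)$ conjugates this subgroup into $\mathrm{SO}(2)$.
\end{proof}

\begin{theorem}\label{thm:plane}
Every convex pattern of bounded shape with periodic M\"obius face weights is equivalent to a toric pattern. Hence the equivalence classes of such patterns are in bijection with the choices of positive weights $X$ with product $1$ and of an unordered pair of points in $\cA^\circ$, provided $T$ is admissible. Otherwise there are no such patterns.
\end{theorem}
\begin{proof}
Averaging the angles over large blocks of fundamental domains and passing to a limit shows that the torus is admissible. Normalize $|\phi|=1$. The angles of $\Pi_b(\phi)$ are sums of red angles, so they are bounded below, and $\log|K_\phi|$ is bounded. Thus the product of $X$ over an $N\times N$ block is $e^{O(N)}$, and its product over the torus is $1$. So we can take the lift in $\ker K$ for a periodic $K$. By Lemmas~\ref{lem:liouville} and~\ref{lem:converse} we may replace $\phi$ by a Bloch function $A\phi$. This does not change the shapes of the white cells, and it makes $K'$ periodic.

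Next we treat $g=D\psi$. Contract the white vertices of degree $2$ in $H$, eliminating one of the two adjacent values of $g$. This is possible because $(H,W)$ is angled. Cut the other polygons $\Pi_w(g)$ into triangles along a periodic choice of diagonals. Each cut splits $w$ in two, joined by a new red vertex with coefficients $\pm1$ at which $g$ equals the diagonal. Now Lemma~\ref{lem:liouville} applies to $g$. After replacing $\psi$ by $A'\psi$, we may assume that $g$ has a multiplier $\gamma$.

Then $\Delta t$ and $\Delta s$ have multipliers $\gamma\bar\zeta$ and $\gamma\zeta$, and in particular $t$ is equivariant. If $\gamma\zeta\ne(1,1)$, we add a multiple of $\bar\phi$ to $\psi$ so that $s$ has multiplier $\gamma\zeta$. The pattern is then toric by \eqref{eq:p}. If $\gamma\zeta=(1,1)$, then $|a_n|=1$ for all $n$. So $t$ is flat and $\zeta$ is real, and the proof of Lemma~\ref{lem:flat} provides an equivalent toric pattern. The classification now follows from Theorem~\ref{thm:torus}.
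\end{proof}

\section{The disk}\label{sec:disk}

Let $T$ be an admissible triangulation of the disk with $n$ boundary vertices. Let $\rho_i$ and $\omega_i$ be the red and white angle sums at the boundary vertices of $H^*$. Summing all angles gives
\begin{align}\label{eq:kl}
 \sum_i\rho_i=k\pi,\qquad\sum_i\omega_i=l\pi,\qquad k+l=n-2,
\end{align}
with integers $k,l\ge1$.

\begin{lemma}\label{lem:extend}
There is an admissible triangulation $\tilde T$ of the torus whose universal cover contains $T$, such that the interior faces of $G$ project to distinct faces, and not to all faces, of the graph $\tilde G$ on the torus.
\end{lemma}
\begin{proof}
We enlarge the complex $H^*$ together with its angle structure. No lengths are involved.

First let $n=4$, so that $k=l=1$. Glue each boundary side of $H^*$ to the same side of a second copy, reversing its direction as in a half-turn, and merge the two white cells along it. The result is a torus in which the boundary vertices form two classes, each with angle sums $\sum\rho_i=\sum\omega_i=\pi$. The merged corners have angles less than $\pi$, because all four $\omega_i$ are positive. So we have an angle structure.

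To reduce to this case we use \emph{cone moves}. Choose one boundary vertex, or two consecutive ones. On the two or three boundary sides incident to them, erect triangles of alternating colors with a common new apex. Choose their angles at the chosen vertices so that both sums there become $\pi$. Merge each white triangle with the white cell across its base, and cover each free side of a red triangle by a digon. This gives an angle structure, provided that the new triangles have positive angles, the boundary sums stay in $]0,\pi[$, and the merged corners at the chosen vertices are less than $\pi$.

The last condition holds for a white triangle to the right of a chosen vertex $v$ if $v$ has a positive white corner other than its rightmost one. We then say that $v$ is \emph{free on the right}, and similarly on the left. As $\omega_i>0$, each boundary vertex is free on at least one side, and moves at other vertices preserve this.

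A move at a single vertex $v$, with the white triangle on the right, replaces $v$ by the apex. It transfers a positive amount of red angle from $v$ to its left neighbor and a positive amount of white angle to its right neighbor, and we may choose both amounts. The apex is free on the left, so the mirror image of the move can follow. Such a pair of moves realizes any small transfer of either color from $v$ to either neighbor, up to an arbitrarily small error. By following a segment in short steps, we can therefore bring $(\rho_i,\omega_i)_i$ arbitrarily close to any point of $]0,\pi[^{2n}$ that satisfies \eqref{eq:kl}. At most one further move, with tiny transfers, makes a given vertex free on a given side.

If $k\ge2$, arrange that $\rho_1,\rho_2$ are close to $2\pi/3$, that $\omega_1,\omega_2$ are close to $\pi/3$, and that both vertices are free on their outer sides. Apply the move at these two vertices with colors white, red, white, using a small angle $\varepsilon$ at the two outer base vertices. The sums at the apex are $\rho_1+\rho_2-\pi$ and $\omega_1+\omega_2-2\varepsilon$, which lie in $]0,\pi[$. This lowers $k$ and $n$ by one. If $l\ge2$, we do the same with the colors exchanged and the vertices free on their inner sides. Eventually $n=4$.

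Finally, the dual of the resulting torus complex is a graph $\tilde H$ with red vertices of degree $3$. Triangulating its faces in blue, using the edges of $T$ where they are present, gives $\tilde T$. A cycle of red triangles is excluded by the angle count in the proof of Lemma~\ref{lem:liouville}. The red triangles of the second copy lie in faces of $\tilde G$ that are not interior faces of $G$.
\end{proof}

\begin{theorem}\label{thm:disk}
A bicolored triangulation of the disk has a convex pattern if and only if it is admissible. In this case, every positive function on the interior faces of $G$ is the M\"obius face weight function of a circle pattern with convex t-embedding.
\end{theorem}
\begin{proof}
Admissibility is necessary by definition. Extend the given function to positive weights on $\tilde G$ with product $1$, and take a flat pattern from Theorem~\ref{thm:torus}. Its center net is a homeomorphism onto $\C$. Restrict it to $T$. The cells of $H^*$ are cells of the larger complex, or are cut from such cells by a diagonal, so they are strictly convex or digons. At each boundary vertex there are non-degenerate pieces of both colors inside and outside of $H^*$, so the boundary sums lie in $]0,\pi[$.
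\end{proof}

The case $n=4$ is the analogue of the quadrilateral case of \cite{klrr}, which is discussed in \cite[Section~5]{am}. Let $w_1,\dots,w_4$ be the boundary vertices of $T$. By the \emph{boundary} of a pattern we mean the four points $p(w_i)$ and the four circles of the boundary faces of $H$.

\begin{theorem}\label{thm:quad}
Let $T$ be admissible with $n=4$.
\begin{enumerate}
\item The M\"obius face weights are a bijection from equivalence classes of convex patterns to positive functions on the interior faces of $G$.
\item Given a convex pattern $(t_0,p_0)$ and positive weights $X$, there is a pattern with convex t-embedding that has weights $X$ and the same boundary as $(t_0,p_0)$.
\item If the boundary circles have positive radii, then any two patterns as in (2) are related by a linear map that multiplies the four vectors $Z(w_i)$ by real numbers.
\end{enumerate}
\end{theorem}
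\begin{proof}
Summing red angles shows that $H$ has $|R|-1$ interior faces. Euler's formula then gives $|R|=|W|-2$ and $|B|=|W|-4$. So the block of an operator on $G$ that belongs to the interior white vertices is square.

The half-turns about the midpoints of the boundary sides extend $t_0$ to a flat equivariant t-immersion for the torus $\tilde T$ of Lemma~\ref{lem:extend}. Extend $p_0$ by reflections. Its lift $Z=(\psi,\phi)$ lies in the kernel of a periodic operator $K_0$, and $\phi$ has a multiplier $\zeta$. As $\Delta t$ is periodic, \eqref{eq:D} and \eqref{eq:shift} give constants $c_m,c_m'$ with
\begin{align}\label{eq:quad}
 \psi(\cdot+m)=\zeta^m\psi+c_m\phi+c_m'\bar\phi,\qquad m\in\Z^2.
\end{align}
By changing only entries at the blue vertices of $T$, join $K_0$ through periodic Kasteleyn operators $K_\tau$ to one that has weights $X$ on the interior faces of $G$. The interior block of $K_\tau$ is invertible. Otherwise we could sum the translates of a kernel vector to a Bloch function with non-real multiplier that vanishes at $w_1$, which contradicts Lemma~\ref{lem:key}.

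Thus a lift on $T$ is determined linearly by the vectors $Z(w_i)$, and since it spans $\R^4$, these form a basis. Two patterns with the same weights have lifts in the same kernel, and the linear map that matches the two bases is an equivalence. With Theorem~\ref{thm:disk} this proves (1).

For (2), let $Z_\tau=(\psi_\tau,\phi_\tau)$ be the unique solution of $K_\tau Z_\tau=0$ that agrees with $Z$ outside the interior vertices of the translates of $T$. By uniqueness, $\phi_\tau$ has multiplier $\zeta$ and \eqref{eq:quad} persists. The values of $Z_\tau$ span $\R^4$. So $\phi_\tau$ is positive, by Lemma~\ref{lem:key} and continuity in $\tau$. By \eqref{eq:quad} and \eqref{eq:span}, $D\psi_\tau$ has multiplier $1/\bar\zeta$ and is not essentially real, so it is positive for the same reason. Hence $Z_\tau$ is the lift of a convex pattern with flat center net. Its restriction to $T$ is embedded, and its boundary depends only on the vectors $Z(w_i)$.

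For (3), Equation~\eqref{eq:p} shows that the boundary determines the ratios $\phi(w_i)/\phi(w_{i+1})$ up to real factors. So it determines the lines $\R Z(w_i)$ up to a common complex constant, and the claim follows from the proof of (1).
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The hexagonal lattice}

Let $W=\Z^2$, with blue triangles $(w,w+e_1,w+e_2)$ and the other triangles red. Both $G$ and $H$ are hexagonal lattices with one face on the torus, so $X=1$ and we may take $K=1$. The Bloch functions are the multiples of
\begin{align*}
 f_z(m_1,m_2)=z^{m_1}(-1-z)^{m_2},
\end{align*}
and $f_z$ is positive exactly if $\im z>0$. There are no nodes. By Theorem~\ref{thm:torus}, the white points of the toric patterns are, up to similarity,
\begin{align*}
 p(m_1,m_2)=\Big(\frac{z'}{z}\Big)^{m_1}\Big(\frac{1+z'}{1+z}\Big)^{m_2}
 \qquad\text{and}\qquad
 p(m_1,m_2)=\frac{m_1}{z}+\frac{m_2}{1+z},
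\end{align*}
with $z\ne z'$ in the upper half-plane. The lifts are $(f_{z'},f_z)$ and $(\partial_zf_z,f_z)$.

\subsection{A pattern of unbounded shape}

On the same lattice, choose distinct $z_1,\dots,z_4\in\,]-1,0[$ with $z_1<z_2$. Write $f_j=f_{z_j}$, and let
\begin{align*}
 \phi=f_1+if_2,\qquad\psi=f_3\pm if_4 .
\end{align*}
We have $[\phi(w),\phi(w+e_1)]=(z_2-z_1)f_1(w)f_2(w)>0$, so all $\Pi_b(\phi)$ are positively oriented. The three angles in a face sum to an odd multiple of $\pi$ less than $3\pi$. Hence $\phi$ is positive.

Translations act on $\phi$ and $\psi$ by diagonal matrices with positive determinant. So the triangles $\Pi_w(D\psi)$ are images of each other under such matrices. The functions $Df_3$ and $Df_4$ have no zeros, since they would otherwise vanish identically, while $f_3,f_4\notin\spa(f_1,f_2)$. Their ratio changes by the factor $z_3/z_4\ne1$ under translation by $e_1$, and each white vertex has two red neighbors that differ by $e_1$. So the triangles are non-degenerate, and for one choice of sign they are all positively oriented. As before, the angle sums are $\pi$.

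By Lemma~\ref{lem:converse} we obtain a convex pattern with $X=1$. Translations act on $\spa(f_1,\dots,f_4)$ with four distinct real characters, which does not happen for a toric pattern. Thus Theorem~\ref{thm:plane} is false without the assumption of bounded shape.

\begin{thebibliography}{KLRR22}

\bibitem[Aff21]{amiquel} N.~C.~Affolter. Miquel dynamics, Clifford lattices and the dimer model. \emph{Lett. Math. Phys.}, 111, 2021.

\bibitem[Aff23]{amobius} N.~C.~Affolter. M\"obius invariant Y-systems (cluster structures) for Miquel dynamics. arXiv:2312.07367.

\bibitem[AGPR24]{agpr} N.~C.~Affolter, M.~Glick, P.~Pylyavskyy, and S.~Ramassamy. Vector-relation configurations and plabic graphs. \emph{Selecta Math.}, 30, 2024.

\bibitem[AM26]{am} N.~C.~Affolter and L.~M\"uhlhoff. M\"obius invariant dimers and Miquel dynamics. arXiv:2609.07485.

\bibitem[CLR23]{clr} D.~Chelkak, B.~Laslier, and M.~Russkikh. Dimer model and holomorphic functions on t-embeddings of planar graphs. \emph{Proc. Lond. Math. Soc.}, 126, 2023. arXiv:2001.11871.

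\bibitem[Gal24]{gal1} P.~Galashin. Amplituhedra and origami, I: tree level. arXiv:2410.09574.

\bibitem[Gal26]{gal2} P.~Galashin. Amplituhedra and origami, II: loop level. arXiv:2606.03439.

\bibitem[GS98]{gs} P.~G.~Grinevich and M.~U.~Schmidt. Conformal invariant functionals of immersions of tori into $\R^3$. \emph{J. Geom. Phys.}, 26:51--78, 1998.

\bibitem[HZ24]{hz} B.~Hua and P.~Zhou. The rigidity of Doyle circle packings on the infinite hexagonal triangulation. Preprint, 2024.

\bibitem[KLRR22]{klrr} R.~Kenyon, W.~Y.~Lam, S.~Ramassamy, and M.~Russkikh. Dimers and circle patterns. \emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 55(3), 2022. arXiv:1810.05616.

\bibitem[KOS06]{kos} R.~Kenyon, A.~Okounkov, and S.~Sheffield. Dimers and amoebae. \emph{Ann. of Math. (2)}, 163(3):1019--1056, 2006.

\bibitem[KS04]{ks} R.~Kenyon and S.~Sheffield. Dimers, tilings and trees. \emph{J. Combin. Theory Ser. B}, 92(2):295--317, 2004.

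\bibitem[Mil50]{milnor} J.~Milnor. On the total curvature of knots. \emph{Ann. of Math. (2)}, 52:248--257, 1950.

\bibitem[MR01]{mr} G.~Mikhalkin and H.~Rullg{\aa}rd. Amoebas of maximal area. \emph{Int. Math. Res. Not.}, (9):441--451, 2001.

\end{thebibliography}

\end{document}
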